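\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rl}{\mathfrak{d}}
\newcommand{\mom}{\mathsf{m}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Heteroscedastic Empirical Bayes without a Prior:\\ Optimal Regret against Arbitrary Decision Rules}
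\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guarantees for nonparametric empirical Bayes with heteroscedastic errors usually require a correct model for the means, most often a common prior unrelated to the error covariances. We show that no such model is needed. Given $n$ Gaussian vectors in $\R^d$ with arbitrary fixed means and known covariances, and any class of measurable rules for denoising them one at a time, we construct an estimator that competes with the best rule in hindsight. Its regret is bounded by an entropy functional familiar from supervised regression, multiplied by $d\log(nd)(\log\log nd)^2$. The rules need not be continuous, and the condition numbers of the covariances do not enter.

In fixed dimension the multiplier is exact. The minimax price of competing with $M$ rules has order $\log M\,\log n\,(\log\log n)^2$. It falls only to $\log M\,\log n$ if each mean is estimated with all the other means revealed. For bounded means and well-conditioned errors, we also determine the minimax regret, up to a factor $n^{o(1)}$, against every nondegenerate convex family of covariance-dependent priors. As an application we obtain polylogarithmic regret against the best common prior under arbitrary dependence between means and covariances, a setting in which the nonparametric maximum likelihood estimator can have linear regret.
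\end{abstract}

\section{Introduction}\label{sec-intro}

Suppose that we observe independent Gaussian vectors
\begin{equation}\label{eq-model}
X_i\sim\cn(\theta_i,\Sigma_i),\qquad \theta_i\in\R^d,\qquad i=1,\dots,n,
\end{equation}
with known positive definite covariance matrices. We wish to estimate $\theta=(\theta_i)_{i=1}^n$ under the total squared error $L(t)=\sum_i\|t_i-\theta_i\|^2$, where $\|\cdot\|$ is the Euclidean norm. We choose units so that $\Sigma_i\preceq I_d$. The means are fixed, and they may be related to the covariances in any way.

A \emph{rule} is a measurable map $\rl=(\rl_1,\dots,\rl_n)$ from $\R^{n\times d}$ to itself. It is \emph{separable} if $\rl_i(x)$ depends only on $x_i$. The functions $\rl_i$ may differ across units, so a separable rule can use $\Sigma_i$ and any other covariate. The main example is the posterior mean under a sequence of priors $(G_1,\dots,G_n)$. The \emph{regret} of an estimator $\hat\theta$ against a class $\cd$ of rules is
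\begin{equation}\label{eq-regret}
\Reg_\theta(\hat\theta,\cd)=\E_\theta\Big[L(\hat\theta)-\inf_{\rl\in\cd}L(\rl(X))\Big].
\end{equation}
The benchmark is the oracle loss, as in \citet{xie}: the rule is chosen after seeing both $X$ and $\theta$. An upper bound on \eqref{eq-regret} also bounds the excess over the smallest risk in $\cd$. Regret is summed over units, so polylogarithmic regret means a nearly parametric rate per unit.

\subsection{Dependence between means and covariances}

When the covariances are equal, the compound decision theory of \citet{robbins} shows that empirical Bayes does not need a true prior. The empirical distribution of the means takes its place, and the nonparametric maximum likelihood estimator (NPMLE) has polylogarithmic regret for all bounded sequences of means \citep{jiangzhang,saha}. \citet{chenwu} recently sharpened the logarithmic factors for independent draws from a prior.

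Unequal covariances destroy the symmetry behind this argument. \citet{jiang} and \citet{sgs} prove polylogarithmic regret for the heteroscedastic NPMLE when the means are drawn from one prior, independently of the $\Sigma_i$, and the eigenvalues of the $\Sigma_i$ lie between two constants. \citet{sgs} single out the relationship between $\theta_i$ and $\Sigma_i$ as an important unresolved problem. For $d=1$, \citet{weinstein} apply linear shrinkage within groups of similar variance, \citet{chen} fits a conditional location-scale model, and \citet{ik} analyze nonparametric Bayes procedures built on related working models.

Another approach minimizes the unbiased risk estimate (SURE) of \citet{stein}. \citet{xie} prove asymptotic optimality within classes of linear rules. \citet{ghosh} obtain nearly parametric rates in the well-specified homoscedastic problem, and fast rates in certain misspecified models. Optimal aggregation bounds are known for projection and affine estimators \citep{leung,bellec}. For general nonlinear estimators the divergence term in SURE is an obstacle. Its fluctuations depend on derivatives of the candidates \citep{belleczhang}, and Stein's identity fails altogether for rules with jumps. To our knowledge, fast regret bounds for general classes of rules in model \eqref{eq-model} were not available.

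\subsection{Overview of the results}

Our main result, Theorem~\ref{thm-main}, is an oracle inequality with leading constant one that holds for every $\theta$ and every class of separable rules. It also covers arbitrary cross-fitted procedures. Any model for the relationship between means and covariances can therefore be used, the model need not be correct, and the data can choose among models.

The bound has the form it would have in a regression problem where the $\theta_i$ were observed labels. Theorem~\ref{thm-price} measures the cost of not observing them: for the hardest class of $M$ rules, it is a factor of exact order $(\log\log n)^2$. Theorem~\ref{thm-convex} gives a matching lower bound, up to $n^{o(1)}$, for each individual nondegenerate convex family of priors on a cube.

Section~\ref{sec-risk} constructs the risk estimate on which these results rest, and Section~\ref{sec-estimator} defines the estimator. Section~\ref{sec-stats} states the three theorems. Section~\ref{sec-app} applies them to particular families of priors, and Section~\ref{sec-discussion} lists what remains open. All proofs are in the appendices. The letters $c,C$ denote positive constants, universal unless a dependence is indicated.

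\section{A derivative-free risk estimate}\label{sec-risk}

Let $Z\sim\cn(0,1)$. Stein's identity $\E Zg(Z)=\E g'(Z)$ replaces an unobservable cross term by a derivative. For fast rates we need a substitute for $g'$ that has the same mean and whose second moment is controlled by that of $g$. A two-point difference quotient cannot do both without losing a power of $n$. We use a longer difference formula. Put $N=nd$ and
\begin{equation}\label{eq-tuning}
b=2\sqrt{\log(3N)},\qquad m=\lceil b^2\rceil,\qquad \ell=\sum_{r=1}^m\frac1r,\qquad h=\frac1{3b\ell},\qquad \Lambda=b^2\ell^2 .
\end{equation}
Then $\Lambda\asymp\log N\,(\log\log N)^2$ for $N\ge16$. With $\mathrm{sinc}(y)=\sin(y)/y$ and $J=\{j\in\mathbb Z:0<|j|\le2m\ell\}$, define
\begin{equation}\label{eq-D}
c_j=\frac{2\sin(\pi j/2)}{\pi hj^2}\prod_{r=1}^m\mathrm{sinc}\Big(\frac j{r\ell}\Big),\qquad Dg(z)=\sum_{j\in J}c_j\,g(z+jh).
\end{equation}

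\begin{lemma}\label{lem-stein}
For $j\in J$ put $\beta_j=2/(hj^2)$. Then $|jh|\le b$ and $|c_j|\le\beta_j$. For every bounded measurable $g:\R\to\R$:
\begin{enumerate}
\item (Bias) $|\E\,Dg(Z)-\E\,Zg(Z)|\le Ce^{-b^2/2}\|g\|_\infty$.
\item (Variance) $c_j^2\,\E[g(Z+jh)^2\one\{|Z|\le b\}]\le\beta_j^2\,\E g(Z)^2$ for all $j\in J$. Consequently,
\[
\E\big[(Dg(Z))^2\one\{|Z|\le b\}\big]\le C\Lambda\,\E g(Z)^2 .
\]
\end{enumerate}
\end{lemma}

The first factor in $c_j$ comes from the classical differentiation formula for band-limited functions \citep{boas}. The product is a window of the kind introduced by \citet{ingham}. Part (a) holds because the Gaussian density is nearly band-limited. That observation underlies the Fourier kernel estimator of \citet{zhang}, and \citet{assure} use it to estimate the payoff of threshold decisions with little bias. Part (b) is the property that gives fast rates for all rules at once. The window decays quickly enough to pay for the change of measure caused by each shift.

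\section{The estimator}\label{sec-estimator}

Express each $X_i$ in an eigenbasis of $\Sigma_i$, which leaves the loss unchanged. The data become $N$ independent scalars $X_l=\theta_l+\sigma_lZ_l$, indexed by pairs $l=(i,a)$, with $\sigma_l\le1$ and $Z_l\sim\cn(0,1)$. To each rule $\rl$ attach its clipped correction $u$, where $u_l(x)$ is the projection of $\rl_l(x)-x_l$ onto $[-b\sigma_l,b\sigma_l]$. Let $\cu$ be the set of clipped corrections of the rules in $\cd$. With $e_l$ the $l$th coordinate vector, define
\begin{equation}\label{eq-S}
S(u)=\|u(X)\|^2+2\sum_l\sigma_l\sum_{j\in J}c_j\,u_l(X+jh\sigma_le_l).
\end{equation}
By Lemma~\ref{lem-stein}, $S(u)+\sum_l\sigma_l^2$ is nearly unbiased for the risk of $X+u(X)$.

\begin{algorithm}[h]
\caption{Aggregation of arbitrary rules}\label{alg}
\begin{algorithmic}
\Require Data $(X_i,\Sigma_i)_{i=1}^n$ and a class $\cd$
\State Choose $u^0\in\cu$ minimizing $S(u)$, up to an additive error of $1$
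\State Choose $u^1\in\cu$ minimizing $S(u)-\frac14\|u(X)-u^0(X)\|^2$, up to an additive error of $1$
\State \Return $\hat\theta=X+\frac12\big(u^0(X)+u^1(X)\big)$
\end{algorithmic}
\end{algorithm}

The second step of Algorithm~\ref{alg} handles nonconvex classes. It is adapted from the star algorithm of \citet{audibert} and the greedy $Q$-aggregation of \citet{dai}. Computing $S(u)$ takes $O(d\log N\log\log N)$ evaluations of the rule per unit, so the algorithm is direct to run for a finite class. To ensure measurability we take $\cd$ to be countable. A class of posterior means is replaced by a countable subclass that is dense for pointwise convergence, which does not change \eqref{eq-regret}.

\section{Statistical properties}\label{sec-stats}

\subsection{Arbitrary rules: an oracle inequality}

For a subset $A$ of Euclidean space, let $H_A(r)$ be the logarithm of the least number of sets of diameter at most $r$ that cover $A$. Define
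\begin{equation}\label{eq-E}
\ce(A)=\inf_{r>0}\Big\{H_A(r)+\int_0^r\sqrt{H_A(s)}\,ds\Big\}.
\end{equation}
Functionals of this form govern the regret in supervised least squares regression with a misspecified class \citep{lrs,rst}. For a class of rules put
\[
\ce_\theta(\cd)=\sup_{x\in\mathcal X_\theta}\ce\big(\{\rl(x):\rl\in\cd\}\big),\qquad
\mathcal X_\theta=\Big\{x:\max_i\|\Sigma_i^{-1/2}(x_i-\theta_i)\|\le2b\sqrt d\Big\}.
\]

We allow more than separable rules. Fix a partition of the units into $K$ folds. A rule is \emph{$K$-fold} if $\rl_i(x)$ does not depend on $x_{i'}$ whenever $i'\neq i$ lies in the same fold as $i$. Separable rules are the case $K=1$. Any denoiser that is trained on the other folds and then applied to $X_i$ is $K$-fold. So is any rule that consults only the neighbours of $i$ in a fixed graph of degree less than $K$, with folds given by a proper colouring.

\begin{theorem}\label{thm-main}
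Let $0\prec\Sigma_i\preceq I_d$, and let $\cd$ be any class of $K$-fold rules. For every $\theta\in\R^{n\times d}$, the estimator of Algorithm~\ref{alg} satisfies
\[
\Reg_\theta(\hat\theta,\cd)\le C\,Kd\,\Lambda\,\big(1+\ce_\theta(\cd)\big).
\]
In particular, if $\cd$ consists of $M\ge2$ rules $\rl^1,\dots,\rl^M$, then
\begin{equation}\label{eq-finite}
\E_\theta L(\hat\theta)\le\E_\theta\min_{j\le M}L(\rl^j(X))+C\,Kd\,\Lambda\log M .
\end{equation}
\end{theorem}

Theorem~\ref{thm-main} is proved in Appendix~\ref{app-main}. Inequality \eqref{eq-finite} is the analogue for denoising of the oracle inequality for cross-validation. The candidates may be cross-fitted versions of the NPMLE, of a location-scale method and of a regression tree, and none of them has to be analyzed. Because rules may vary with $i$, transforming unit $i$ by $\Sigma_i^{-1/2}$ gives the same theorem for the loss $\sum_i\|\Sigma_i^{-1/2}(\hat\theta_i-\theta_i)\|^2$, with no restriction on the covariances.

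The theorem also has a Bayesian reading. Suppose that the $\theta_i$ are independent, with laws that depend on $\Sigma_i$ in any manner, and let $\hat\theta^*$ be the vector of true posterior means. Every estimator $t$ satisfies $\E L(t)=\E L(\hat\theta^*)+\E\|t-\hat\theta^*\|^2$. Hence \eqref{eq-finite} gives
\[
\E\|\hat\theta-\hat\theta^*\|^2\le\min_{j\le M}\E\|\rl^j(X)-\hat\theta^*\|^2+C\,Kd\,\Lambda\log M .
\]

\subsection{Model selection: the price of unobserved means}

For $\Theta\subseteq\R^d$, the minimax regret is
\[
\cR(\cd,\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta^n}\Reg_\theta(\hat\theta,\cd).
\]
Let $\cR^\circ(\cd,\Theta)$ be the same quantity when each $\hat\theta_i$ may use, in addition to $X$, all the other means $(\theta_{i'})_{i'\ne i}$. This is a supervised problem with $n-1$ noiseless labels, and $\cR^\circ\le\cR$.

\begin{theorem}\label{thm-price}
Fix $d$. For all large $n$ and all $2\le M\le e^{\sqrt n}$,
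\begin{align*}
\sup\cR(\cd,\R^d)&\asymp_d\log M\,\log n\,(\log\log n)^2,\\
\sup\cR^\circ(\cd,\R^d)&\asymp_d\log M\,\log n ,
\end{align*}
where the suprema run over covariances $0\prec\Sigma_i\preceq I_d$ and classes $\cd$ of at most $M$ separable rules. The lower bound for $\cR$ holds with $\Sigma_i=I_d$ and a class of posterior means. It remains true when the benchmark is the smallest risk in $\cd$.
\end{theorem}

Thus the iterated logarithm in Lemma~\ref{lem-stein} cannot be removed by any other method.

\begin{remark}
(On the proof of Theorem~\ref{thm-price} in Appendix~\ref{app-price}) Between two distant atoms of a prior, the reciprocal of the marginal density resembles a two-sided exponential weight. For that weight, differentiation on polynomials of degree $k$ has norm of order $\log k$ \citep{nevai}. A polynomial whose degree is a power of $\log n$ can be hidden in the prior. The perturbation is statistically undetectable, while its effect on the posterior mean is magnified by $\log\log n$. Weighted Bernstein inequalities were used for upper bounds on the regret by \citet{chenwu}.
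\end{remark}

\subsection{Convex families of priors: the minimax regret}

Theorem~\ref{thm-price} concerns the hardest class of a given size. We now characterize the regret of individual classes. Let $\Theta=[-1,1]^d$. A \emph{model} is a set $\cg$ of sequences $G=(G_1,\dots,G_n)$ of priors on $\Theta$. It expresses how the prior might vary with $\Sigma_i$ or other covariates. Let $\cd_\cg$ be the class of the corresponding posterior means. The model only defines the benchmark, and $\theta\in\Theta^n$ is still arbitrary. The \emph{moment body} of the model is $\cm=\{\mom(G):G\in\cg\}$, where
\[
\mom(G)=\bigg(\frac1{\sqrt{\alpha!}}\int\vartheta^\alpha\,dG_i(\vartheta)\bigg)_{i\le n,\ 1\le|\alpha|\le k_n},\qquad k_n=\Big\lceil\frac{10\log n}{\log\log n}\Big\rceil ,
\]
and $\alpha$ ranges over multi-indices.

\begin{theorem}\label{thm-convex}
Fix $d$ and $\underline k,v_0>0$, and let $\underline kI_d\preceq\Sigma_i\preceq I_d$. Let $\cg$ be any convex model that contains a member $G^\circ$ with $\mathrm{Cov}(G_i^\circ)\succeq v_0I_d$ for all $i$. Then
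\[
n^{-o(1)}\big(1+\ce(\cm)\big)\le1+\cR^\circ(\cd_\cg,\Theta)\le1+\cR(\cd_\cg,\Theta)\le n^{o(1)}\big(1+\ce(\cm)\big).
\]
The $o(1)$ terms depend only on $n,d,\underline k,v_0$. Algorithm~\ref{alg} attains the upper bound.
\end{theorem}

For every such model, revealing the other means leaves the exponent of the minimax regret unchanged. The proof is in Appendix~\ref{app-convex}.

\section{Applications}\label{sec-app}

Throughout this section $n\ge16$. The proofs are in Appendix~\ref{app-app}.

\subsection{The best common prior}

Let $\varphi_\Sigma$ be the $\cn(0,\Sigma)$ density and let $f_{G,\Sigma}=G*\varphi_\Sigma$. Let $\cd_{\rm np}$ consist of the regularized Tweedie rules
\begin{equation}\label{eq-tweedie}
x_i\mapsto x_i+\Sigma_i\,\frac{\nabla f_{G,\Sigma_i}(x_i)}{\max\{f_{G,\Sigma_i}(x_i),\,n^{-4}\varphi_{\Sigma_i}(0)\}},
\end{equation}
where $G$ ranges over all probability measures on $\R^d$. If $G$ and the means lie in a fixed bounded set, and the eigenvalues are bounded below, then with probability $1-O(n^{-2})$ the floor is inactive at all the data and \eqref{eq-tweedie} is the posterior mean.

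Let $\mathsf N$ be the least number of groups into which the units can be divided so that any $i,i'$ in the same group satisfy
\[
\Sigma_i\preceq2\Sigma_{i'}\qquad\text{and}\qquad\|\Sigma_{i'}^{-1/2}(\theta_i-\theta_{i'})\|\le\sqrt{\log n}.
\]

\begin{corollary}\label{cor-np}
The following hold under any dependence between the means and the covariances.
\begin{enumerate}
\item (General covariances) For every $\theta$, Algorithm~\ref{alg} satisfies
\[
\Reg_\theta(\hat\theta,\cd_{\rm np})\le C_d\,\mathsf N\,(\log n)^{d+2}(\log\log n)^2 .
\]
\item (Unbounded variance ratio) Let $\Sigma_i=\sigma_i^2I_d$ with arbitrary $\sigma_i\in(0,1]$, and let $\|\theta_i\|\le1$. Running Algorithm~\ref{alg} separately on each rescaled dyadic range of variances gives regret at most
\[
C_d\,n^{(1-2/d)_+}(\log n)^{d+3}(\log\log n)^2 .
\]
For $d\ge3$ and large $n$, there are variances for which the minimax regret is at least $c_d\,n^{1-2/d}/(\log n)^2$.
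\end{enumerate}
\end{corollary}

If the means are bounded and $\Sigma_i\succeq\underline kI_d$, then $\mathsf N$ is bounded. If the means take $k$ values, then $\mathsf N\le C_{d,\underline k}\,k$. These are the compact and discrete cases of \citet{sgs}, whose bounds have the factor $(\log n)^{d+\max(d/2,4)}$ and require a common prior.

The first-order condition for an NPMLE $\widehat G$ gives $f_{\widehat G,\Sigma_i}(X_i)\ge\varphi_{\Sigma_i}(0)/n$ \citep[Lemma~1]{sgs}. Its posterior means are therefore the values at $X$ of a rule in $\cd_{\rm np}$. So for every $\theta$, the risk of $\hat\theta$ exceeds that of the NPMLE by at most the bound in (a). The reverse comparison fails.

\begin{prop}\label{prop-npmle}
Let $d=1$. Let half the units have $(\theta_i,\Sigma_i)=(0,1)$ and the other half $(\theta_i,\Sigma_i)=(1,s^2)$, where $s>0$ is a sufficiently small constant. For large $n$, the posterior means under an NPMLE have regret at least $cn$ against $\cd_{\rm np}$.
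\end{prop}

\subsection{Gaussian mixture priors in growing dimension}

Extreme deconvolution \citep{bovy} uses priors of the form $\sum_{j\le k}\alpha_j\cn(\mu_j,V_j)$. For this family the regret is polynomial in the dimension and logarithmic in the condition number.

\begin{corollary}\label{cor-xd}
Let $R\ge1$, and let $\cd$ consist of the posterior means under such priors with $\|\mu_j\|\le R$ and $0\preceq V_j\preceq RI_d$. If $\|\theta_i\|\le R$ and $R^{-1}I_d\preceq\Sigma_i\preceq I_d$, then Algorithm~\ref{alg} satisfies
\[
\Reg_\theta(\hat\theta,\cd)\le C\,kd^3\Lambda\log(ndkR).
\]
For discrete priors, where all $V_j=0$, the factor $d^3$ improves to $d^2$.
\end{corollary}

\subsection{Priors that vary with the covariance}

\begin{corollary}\label{cor-dep}
In the setting of Theorem~\ref{thm-convex}, both $\cR$ and $\cR^\circ$ have the following orders.
\begin{enumerate}
\item (Monotone dependence) Let $d=1$ with distinct variances, and let $\cg$ consist of all sequences in which $G_i$ increases stochastically with $\Sigma_i$. The minimax regret is $n^{1/3+o(1)}$.
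\item (Smooth dependence) Let $s_i\in[0,1]^q$ be covariates, such as functions of $\Sigma_i$. Let $\cg$ consist of all sequences $(G_{s_i})$ such that $s\mapsto\int g\,dG_s$ has $\beta$-H\"older norm at most $2$ for every measurable $g$ with $|g|\le1$. The minimax regret is at most
\[
n^{\max\{q/(2\beta+q),\ 1-\beta/q\}+o(1)},
\]
with equality when the $s_i$ form a regular grid.
\end{enumerate}
\end{corollary}

\section{Concluding remarks}\label{sec-discussion}

We have shown that Gaussian denoising rules can be learned from the noisy data alone at nearly the rates of supervised regression, with no assumption on how the means arose. Three limitations remain. First, for infinite classes the two minimizations in Algorithm~\ref{alg} are generally nonconvex, and we give no efficient algorithm for them. Second, Theorem~\ref{thm-price} is exact only for fixed $d$, and the joint dependence on $d$ and $n$ is open. Third, the argument uses Gaussian errors with known covariances. It would be valuable to know what survives when the covariances are estimated from a few replicates.

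\appendix

\section{Proof of Lemma~\ref{lem-stein}}

Let $\psi_j$ denote the product in \eqref{eq-D}, and define $c_j$ by \eqref{eq-D} for all $j\ne0$. Since $b\ge2$, every $j\in J$ has $|jh|\le2m/(3b)\le b$. The $r$th factor of $\psi_j$ has modulus at most $1/2$ when $r\le|j|/(2\ell)$. Hence $|\psi_j|\le2^{-m}$ for $|j|>2m\ell$. For $j\in J$ we get $|\psi_j|\le2\cdot2^{-|j|/(2\ell)}\le2e^{-b|j|h}$, and so
\begin{equation}\label{eq-cj}
|c_j|\le\beta_je^{-b|j|h},\qquad j\in J .
\end{equation}

Let $\varphi$ be the standard normal density. If $|z|,|t|\le b$, then $\varphi(z)/\varphi(z+t)\le e^{2b|t|}$. Therefore
\[
\E[g(Z+t)^2\one\{|Z|\le b\}]\le e^{2b|t|}\,\E g(Z)^2 .
\]
With \eqref{eq-cj} this proves the first claim of (b). The second follows from Minkowski's inequality and $\sum_{j\in J}\beta_j\le7/h$.

For (a), write $\psi_j=\E\cos(jU)$, where $U$ is a sum of independent uniform variables on $[-1/(r\ell),1/(r\ell)]$, $r\le m$. Then $U$ is symmetric and $|U|\le1$. The triangle wave
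\[
T(y)=\frac4\pi\sum_{j\ge1}\frac{\sin(\pi j/2)}{j^2}\sin(jy)
\]
is odd and $1$-Lipschitz, and it equals $y$ on $[-\pi/2,\pi/2]$. Thus
\[
\sum_{j\ne0}c_je^{\mathrm ijh\omega}=\mathrm i\,\mu(\omega),\qquad\mu(\omega)=h^{-1}\E\,T(h\omega+U),
\]
where $\mu$ is $1$-Lipschitz and $\mu(\omega)=\omega$ for $|\omega|\le1/(2h)$.

The function $\chi(z)=\sum_{j\neq0}c_j\varphi(z-jh)-z\varphi(z)$ has Fourier transform $\hat\chi(\omega)=\mathrm i(\mu(\omega)-\omega)e^{-\omega^2/2}$. It vanishes for $|\omega|\le3b/2$, and $|\hat\chi|+|\hat\chi'|\le C(1+\omega^2)e^{-\omega^2/2}$ almost everywhere. By Cauchy--Schwarz and Plancherel,
\[
\|\chi\|_{L^1}\le C\big(\|\hat\chi\|_{L^2}+\|\hat\chi'\|_{L^2}\big)\le Ce^{-b^2/2}.
\]
The terms with $|j|>2m\ell$ have total weight at most $C2^{-m}/h\le Ce^{-b^2/2}$. This proves (a). \qed

\section{Proof of Theorem~\ref{thm-main}}\label{app-main}

\subsection{Two maximal inequalities}

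The functional $\ce$ does not increase on passing to subsets or to $1$-Lipschitz images. For $A\subset\R^N$ it satisfies
\begin{equation}\label{eq-Efacts}
\ce(A)\le\log|A|,\qquad\ce(A-A)\le3\,\ce(A),\qquad\ce(A)\le2H_A(N^{-1/2})+C .
\end{equation}
The first bound follows by letting $r\downarrow0$, the second from $H_{A-A}(2r)\le2H_A(r)$, and the third from the volume bound $H_A(s)\le H_A(r)+N\log(5r/s)$ for $s\le r$.

The next two lemmas are versions of the offset Rademacher bounds of \citet{lrs}. Below, $\eps$ is a vector of independent uniform signs.

\begin{lemma}\label{lem-offset}
For bounded $A$ and $\lambda\ge1$, we have $\E\sup_{v\in A}\{\langle\eps,v\rangle-\|v\|^2/\lambda\}\le C\lambda\,\ce(A)$.
\end{lemma}

\begin{proof}
We may take $A$ compact. Write it as a union of $e^{H_A(r)}$ closed sets of diameter at most $r$, and let $v_p$ be a point of least norm in the $p$th set. For $v$ in that set,
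\[
\langle\eps,v\rangle-\|v\|^2/\lambda\le\big\{\langle\eps,v_p\rangle-\|v_p\|^2/\lambda\big\}+\langle\eps,v-v_p\rangle .
\]
Call the term in braces $W_p$. Then $\E e^{2W_p/\lambda}\le1$, so $\E\max_pW_p\le\lambda H_A(r)/2$. The differences $v-v_p$ include $0$ and have norm at most $r$. For $s\le r$ they are covered by $e^{2H_A(s)}$ sets of diameter $s$. Dudley's inequality bounds their contribution by $C\int_0^r\sqrt{H_A}$.
\end{proof}

\begin{lemma}\label{lem-process}
Let $Y=(Y_l)$ have independent coordinates. Let $\mathcal A$ be a countable class of tuples $a=(a_l)$ of measurable functions bounded by $B\ge1$. Write $a(y)=(a_l(y_l))_l$ and $Q(a)=\E\|a(Y)\|^2$. Suppose that $\ce(\{a(y):a\in\mathcal A\})\le\ce_0$ for all $y$. Then
\begin{equation}\label{eq-iso}
\E\sup_a\{Q(a)-2\|a(Y)\|^2\}\le CB^2\ce_0,\qquad\E\sup_a\{\|a(Y)\|^2-2Q(a)\}\le CB^2\ce_0 ,
\end{equation}
and for $\lambda\ge B$,
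\begin{equation}\label{eq-lin}
\E\sup_a\Big\{\sum_l\big(a_l(Y_l)-\E a_l(Y_l)\big)-Q(a)/\lambda\Big\}\le C\lambda\,\ce_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y'$ be an independent copy of $Y$. By Jensen's inequality, both expectations in \eqref{eq-iso} are at most the expected supremum of
\[
\|a(Y')\|^2-2\|a(Y)\|^2=\tfrac32\big(\|a(Y')\|^2-\|a(Y)\|^2\big)-\tfrac12\big(\|a(Y')\|^2+\|a(Y)\|^2\big).
\]
Swapping $Y_l$ and $Y_l'$ at random bounds this by $2\E\sup_a\{\frac32\sum_l\eps_la_l(Y_l)^2-\frac12\|a(Y)\|^2\}$. The vector $v=(a_l(Y_l)^2/(2B))_l$ is a $1$-Lipschitz image of $a(Y)$, and $\|v\|\le\|a(Y)\|/2$. The bound is therefore at most $2\E\sup\{3B\langle\eps,v\rangle-2\|v\|^2\}$. Lemma~\ref{lem-offset}, applied conditionally on $Y$, gives \eqref{eq-iso}.

Let $W$ be the second supremum in \eqref{eq-iso}. Then $Q(a)\ge\frac12Q(a)+\frac14\|a(Y)\|^2-\frac14W$. The same symmetrization bounds the left side of \eqref{eq-lin} by
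\[
2\,\E\sup_a\big\{\langle\eps,a(Y)\rangle-\|a(Y)\|^2/(4\lambda)\big\}+\E W/(4\lambda)\le C\lambda\,\ce_0 .\qedhere
\]
\end{proof}

\subsection{A deterministic inequality}

Expanding the square gives $L(X+u(X))=S(u)+2\nu(u)+\sum_l\sigma_l^2Z_l^2$, where
\[
\nu(u)=\sum_l\sigma_l\Big(Z_lu_l(X)-\sum_{j\in J}c_j\,u_l(X+jh\sigma_le_l)\Big)
\]
is linear in $u$. In this subsection $\|u\|$ stands for $\|u(X)\|$. Put $\hat u=(u^0+u^1)/2$. The parallelogram law and the choice of $u^0,u^1$ give, for every $u\in\cu$,
\begin{align*}
S(\hat u)&=\tfrac12S(u^0)+\tfrac12\big\{S(u^1)-\tfrac14\|u^1-u^0\|^2\big\}-\tfrac18\|u^1-u^0\|^2\\
&\le S(u)+1-\tfrac18\|u-u^0\|^2-\tfrac18\|u^1-u^0\|^2 .
\end{align*}
Also $2\nu(\hat u-u)=\nu(u^1-u^0)+2\nu(u^0-u)$. Hence
\[
L(\hat\theta)-L(X+u(X))\le1+2\,\Xi,\qquad\Xi=\sup_{v\in\cu-\cu}\big\{2\nu(v)-\tfrac18\|v\|^2\big\}\ge0 .
\]

Let $\Omega=\{\max_l|Z_l|\le b\}$. On $\Omega$, clipping does not increase the loss of any rule. Since $e^{-b^2/2}=(3N)^{-2}$, we have $\PP(\Omega^c)\le1/N$, and
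\begin{equation}\label{eq-offOmega}
\E[L(\hat\theta)\one_{\Omega^c}]\le\E\Big[\one_{\Omega^c}\sum_l(b+|Z_l|)^2\Big]\le4Nb^2\,\PP(\Omega^c)+4N\,\E[Z^2\one\{|Z|>b\}]\le Cb^2 .
\end{equation}
Therefore
\begin{equation}\label{eq-basic}
\Reg_\theta(\hat\theta,\cd)\le Cb^2+2\,\E[\Xi\one_\Omega].
\end{equation}

\subsection{Bounding the noise process}

Divide the pairs $l=(i,a)$ into $Kd$ classes according to the fold of $i$ and the value of $a$. Then $\Xi\le\sum_I\Xi_I$, where $\Xi_I$ retains only the terms with $l$ in the class $I$.

Fix $I$ and condition on $(Z_l)_{l\notin I}$. We may assume that these variables lie in $[-b,b]$, because otherwise $\Omega$ fails. For $v\in\cu-\cu$ and $l\in I$, the $K$-fold property makes $v_l$ a function of $x_l$ alone. Put
\[
g_l(z)=v_l(\theta_l+\sigma_lz)\,\one\{|z|\le2b\},
\]
so that $|g_l|\le2b$. For each $z\in\R^I$, the set of vectors $g(z)$ is a coordinate projection of $\{v(x):v\in\cu-\cu\}$ for some $x\in\mathcal X_\theta$. Clipping is $1$-Lipschitz. By \eqref{eq-Efacts}, the class of all such $g$ satisfies the hypothesis of Lemma~\ref{lem-process} with $B=2b$ and $\ce_0=3\,\ce_\theta(\cd)$.

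All shifts are at most $b$. On $\Omega$ we therefore have $\Xi_I=\sup_g\{2\nu_I(g)-\frac18\|g(Z)\|^2\}$, where
\[
\nu_I(g)=\sum_{l\in I}\sigma_l\one\{|Z_l|\le b\}\big(Z_lg_l(Z_l)-Dg_l(Z_l)\big).
\]
This supremum is always nonnegative, so it suffices to bound its expectation without the indicator of $\Omega$. By Lemma~\ref{lem-stein}(a) and Gaussian tail bounds,
\[
|\E\,\nu_I(g)|\le CNb(1+1/h)e^{-b^2/2}\le C .
\]

Put $\beta_0=b$ and write $\nu_I(g)=\sum_{j\in J\cup\{0\}}\beta_j\sum_la^j_l(Z_l)$, where
\[
a^0_l(z)=\sigma_l\one\{|z|\le b\}\frac zb\,g_l(z),\qquad a^j_l(z)=-\sigma_l\one\{|z|\le b\}\frac{c_j}{\beta_j}\,g_l(z+jh).
\]
The vector $a^j(z)$ is obtained from $(g_l(z_l+jh))_l$ by a diagonal contraction that does not depend on $g$. So each class $\{a^j\}$ satisfies Lemma~\ref{lem-process} with the same $B$ and $\ce_0$. Lemma~\ref{lem-stein}(b) gives the key inequality $Q(a^j)\le Q(g)$ for $j\in J$, and it is immediate for $j=0$. With $\beta=\sum_{j\in J\cup\{0\}}\beta_j\le8/h$, it follows that
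\begin{align*}
2\nu_I(g)-\tfrac18\|g(Z)\|^2\le C&+\sum_{j\in J\cup\{0\}}2\beta_j\bigg\{\sum_l\big(a_l^j(Z_l)-\E a^j_l(Z_l)\big)-\frac{Q(a^j)}{32\beta}\bigg\}\\
&+\tfrac1{16}\big\{Q(g)-2\|g(Z)\|^2\big\}.
\end{align*}
By \eqref{eq-lin} with $\lambda=32\beta$ and by \eqref{eq-iso}, the expected supremum is at most $C+C(\beta^2+b^2)\ce_0\le C\Lambda(1+\ce_\theta(\cd))$. Summing over the $Kd$ classes and using \eqref{eq-basic} proves the first claim. The first bound in \eqref{eq-Efacts} then gives \eqref{eq-finite}. \qed

\section{Proof of Theorem~\ref{thm-price}}\label{app-price}

The upper bound for $\cR$ is \eqref{eq-finite}. For the lower bounds we take $\Sigma_i=I_d$ and set all but the first coordinate of the means and rules to zero, so we may assume $d=1$. Form $B=\lfloor\log_2M\rfloor$ blocks of $n'=\lfloor n/B\rfloor\ge\sqrt n/2$ units. On any remaining units, set the means and rules to zero.

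\subsection{An exponential sum with a large derivative}

Let $w(y)=1/(2\cosh(\pi y/2))$, and let $\|\cdot\|_w$ be the norm of $L^2(w)$.

\begin{lemma}\label{lem-mp}
For all large integers $k$ there is an odd, finitely supported signed measure $\mu$ on $[-1,1]$, of total variation one, such that $q(y)=\int e^{sy}\,d\mu(s)$ satisfies
\[
\|q\|_w\ge e^{-Ck^2},\qquad\int_{|y|\le k^2}q'(y)^2w(y)\,dy\ge c(\log k)^2\|q\|_w^2 .
\]
\end{lemma}

\begin{proof}
Define the Meixner--Pollaczek polynomials $P_j$ by
\[
\Gamma(z,y)=(1+z^2)^{-1/2}e^{y\arctan z}=\sum_{j\ge0}P_j(y)z^j .
\]
The identity $\int e^{sy}w(y)\,dy=1/\cos s$ gives $\int\Gamma(z,y)\Gamma(z',y)w(y)\,dy=1/(1-zz')$ for small $z,z'$. Hence the $P_j$ are orthonormal. Also $P_j$ has the parity of $j$. From $\partial_y\Gamma=\Gamma\arctan z$, the odd polynomial $p=\sum_{j=0}^{k-1}(-1)^jP_{2j+1}$ has
\[
p'=\sum_{i=0}^{k-1}(-1)^i\bigg(\sum_{r=0}^{k-1-i}\frac1{2r+1}\bigg)P_{2i}.
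\]
Thus $\|p\|_w^2=k$ and $\|p'\|_w^2\ge ck(\log k)^2$.

For complex $|z|\le1/2$, both $|\Gamma|$ and $|\partial_y\Gamma|$ are at most $A(y)=2e^{0.55|y|}$, and $A^2w\le4e^{-0.4|y|}$. Cauchy's estimate gives $|p'|\le4^kA$. Hence $\int_{|y|>k^2}p'^2w\to0$ as $k\to\infty$.

Put $\eta=100^{-k}$. For $j<2k$, let $\tilde P_j(y)$ be the divided difference of $\Gamma(\cdot,y)$ at $0,\eta,\dots,j\eta$. The mean value theorem for divided differences and Cauchy's estimate show that $|\tilde P_j-P_j|$ and $|\tilde P_j'-P_j'|$ are both at most $j(j+1)4^{j+1}\eta A$. Therefore $\tilde p=\sum_{j<k}(-1)^j\tilde P_{2j+1}$ satisfies
\[
\|\tilde p-p\|_w+\|\tilde p'-p'\|_w\to0 .
\]
The same holds for the odd part of $\tilde p$, since $p$ is odd. That odd part is a linear combination of the functions $e^{\pm y\arctan(i\eta)}$, $0\le i<2k$. The absolute values of its coefficients sum to at most $k(2/\eta)^{2k}\le e^{Ck^2}$. Normalizing this sum to one gives $q$.
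\end{proof}

\subsection{The lower bound with unobserved means}

Let $a^2=\frac12\log n'$ and $k=\lfloor\sqrt a\rfloor$, and take $\mu,q$ from Lemma~\ref{lem-mp}. For $t\in(0,1/2]$, let $G_\pm$ be the image under $s\mapsto as$ of the probability measure
\[
\kappa^{-1}e^{a^2s^2/2}\big(\delta_{\pi/2}+\delta_{-\pi/2}+|\mu|\pm t\mu\big)(ds).
\]
The normalizing constant $\kappa\le3e^{\pi^2a^2/8}$ is the same for both signs, because $\mu$ is odd. The marginal densities are
\[
f_\pm(x)=\kappa^{-1}\varphi(x)\big(F(ax)\pm tq(ax)\big),\qquad F(y)=\frac1{w(y)}+\int e^{sy}\,d|\mu|(s).
\]
Here $1/w\le F\le2/w$, $|q|\le F/2$ and $|F'/F|\le\pi/2$. Choose $t$ so that
\[
\frac{t^2\|q\|_w^2}{\kappa a}=\frac1{n'} .
\]
This is possible for large $n$, since $\|q\|_w^2/(\kappa a)\ge(n')^{-\pi^2/16-o(1)}$ and $\pi^2/16<1$. Then
\[
\int\big(\sqrt{f_+}-\sqrt{f_-}\big)^2\le\int\frac{(f_+-f_-)^2}{f_++f_-}=\frac{2t^2}\kappa\int\varphi(x)\frac{q(ax)^2}{F(ax)}\,dx\le\frac1{n'} .
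\]
The $(n'-1)$-fold products of $f_+$ and $f_-$ therefore have Hellinger affinity at least $1/2$, and the integral of their minimum is at least $1/8$.

By Tweedie's formula, the posterior means $\rl_\pm$ satisfy
\[
\rl_+(x)-\rl_-(x)=\frac{2ta\,(q/F)'(ax)}{1-t^2(q/F)^2(ax)} .
\]
Restricting to $|x|\le1$ and using Lemma~\ref{lem-mp}, we get for large $n$
\begin{equation}\label{eq-sep}
\int(\rl_+-\rl_-)^2\min(f_+,f_-)\ge\frac{ct^2a}\kappa\int_{|y|\le a}\Big(q'-\frac{qF'}F\Big)^2w\ge\frac{c\,a^2(\log k)^2}{n'} .
\end{equation}

Let $\cd$ consist of the $2^B$ rules that use one of $\rl_\pm$ on each block. Draw an independent uniform sign for each block, and draw the means in that block independently from the corresponding $G_\pm$. Let $\rl^*\in\cd$ be the rule with the true signs. Averaged over this distribution, the regret of any $\hat\theta$ under either benchmark is at least
\[
\E L(\hat\theta)-\E L(\rl^*(X))=\sum_i\E\big(\hat\theta_i-\rl_i^*(X_i)\big)^2 .
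\]
Fix a unit $i$ in some block and condition on the other blocks. Bound both joint densities of the block from below by $\min(f_+,f_-)(x_i)$ times the minimum of the two product densities of the remaining $n'-1$ observations. Since $(y-\rl_+)^2+(y-\rl_-)^2\ge(\rl_+-\rl_-)^2/2$ for all $y$, the $i$th term is at least $1/32$ times the left side of \eqref{eq-sep}. Summing over the $Bn'$ units gives $cBa^2(\log k)^2\asymp\log M\,\log n\,(\log\log n)^2$.

\subsection{The supervised problem}

For the upper bound, process the units in order. Let $\hat\theta_i$ be the average of the $M$ clipped rules, with weights proportional to $e^{-\eta L_{<i}}$. Here $L_{<i}$ is the loss of the clipped rule on the earlier units, and $\eta=1/(8db^2)$. On the event $\Omega$ of Appendix~\ref{app-main}, every clipped prediction lies within $2b\sqrt d$ of $\theta_i$, and $y\mapsto e^{-\eta\|y-\theta_i\|^2}$ is concave on that ball. So step $i$ multiplies the total weight by at most $e^{-\eta\|\hat\theta_i-\theta_i\|^2}$. The total weight starts at $M$ and ends above the weight of the best rule. Hence the excess loss on $\Omega$ is at most $8db^2\log M$. Off $\Omega$, the bound \eqref{eq-offOmega} applies.

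For the lower bound, let the means in the blocks be independent and uniform on $\{-a,a\}$, where now $a\ge1$ solves $\PP(|X_i|\le1/a)=1/n'$. Then $a^2\asymp\log n$. By independence, the Bayes estimator given $X$ and the other means is $a\tanh(aX_i)$. Let $\cd$ consist of the $2^B$ rules that use, on each block, one of
\[
x\mapsto a\tanh(ax)\pm ta\,\one\{|x|\le1/a\},\qquad t=1/(5e).
\]
Let $A$ be the set of units in a given block with $|X_i|\le1/a$, and put $\xi_i=\theta_i-a\tanh(aX_i)$. On this block, the better sign improves on the Bayes estimator by
\[
2ta\Big|\sum_{i\in A}\xi_i\Big|-t^2a^2|A| .
\]
We have $\E|A|=1$ and $\PP(|A|=1)\ge1/e$, and $|\xi_i|\ge a/5$ for $i\in A$. The expected improvement is thus at least $t^2a^2$ per block, and $\cR^\circ\ge cB\log n$. \qed

\section{Proof of Theorem~\ref{thm-convex}}\label{app-convex}

In this appendix $n$ is large, constants may depend on $d,\underline k,v_0$, and $\lambda\ge1$ denotes a quantity of size $n^{o(1)}$ that may change from line to line. Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $\rl_G$ be the rule of posterior means under $G$.

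\subsection{Posterior means and moments}

For a unit $i$, put $z=\Sigma_i^{-1/2}x_i$ and $F_{G,i}(z)=f_{G_i,\Sigma_i}(x_i)/\varphi_{\Sigma_i}(x_i)$. Then $\rl_{G,i}=\Sigma_i^{1/2}\nabla\log F_{G,i}$. In the orthonormal Hermite basis $(\mathsf h_\alpha)$ of $L^2(\gamma)$, the coefficients of $F_{G,i}$ are $\int(\Sigma_i^{-1/2}\vartheta)^\alpha\,dG_i/\sqrt{\alpha!}$. The squares of those of degree $j$ sum to at most $C^j/j!$.

The part of $F_{G,i}$ of degrees $1$ to $k_n$ is a linear function of the $i$th block $\mom_i(G)$ of $\mom(G)$. Denote this linear map by $\Delta\mapsto P_{i,\Delta}$. In degree $j$ it acts as $(\Sigma_i^{-1/2})^{\otimes j}$ on symmetric tensors, so
\[
\|\Delta\|\le\|P_{i,\Delta}\|_{L^2(\gamma)}\le\lambda\|\Delta\| .
\]

Let $\mathbb B=\{z:\|z\|\le C\sqrt{\log n}\}$ with $C$ large. Mehler's formula gives $\sum_\alpha t^{|\alpha|}\mathsf h_\alpha(z)^2\le(1-t^2)^{-d/2}e^{t\|z\|^2}$ for $0<t<1$. Take $t=1/\log\log n$ and apply Cauchy--Schwarz, using $k_n!=n^{10+o(1)}$ and $\partial_a\mathsf h_\alpha=\sqrt{\alpha_a}\,\mathsf h_{\alpha-e_a}$. On $\mathbb B$ we obtain
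\[
|P_{i,\Delta}|+\|\nabla P_{i,\Delta}\|\le\lambda\|\Delta\|,
\]
and the part of $F_{G,i}$ of degree above $k_n$, together with its gradient, is at most $n^{-4}$ in size. Compact support also gives $\lambda^{-1}\le F_{G,i}\le\lambda$ and $\|\nabla F_{G,i}\|\le\lambda$ on $\mathbb B$.

For $G,G'\in\cg$, put $g=F_{G,i}/F_{G',i}-1$ and $\Delta=\mom_i(G)-\mom_i(G')$. Then $\rl_{G,i}-\rl_{G',i}=\Sigma_i^{1/2}\nabla g/(1+g)$. The preceding bounds give, on $\mathbb B$,
\begin{align}
\|\rl_{G,i}-\rl_{G',i}\|&\le\lambda\|\Delta\|+n^{-3},\label{eq-lip}\\
\big\|\rl_{G,i}-\rl_{G',i}-\Sigma_i^{1/2}\nabla(P_{i,\Delta}/F_{G',i})\big\|&\le\lambda\|\Delta\|^2+n^{-3}.\label{eq-linearize}
\end{align}

\subsection{The upper bound}

Let $\theta\in\Theta^n$, $x\in\mathcal X_\theta$ and $A=\{\rl_G(x):G\in\cg\}$. Every $\Sigma_i^{-1/2}x_i$ lies in $\mathbb B$. By \eqref{eq-lip}, $H_A(2\lambda s)\le H_\cm(s)$ for $s\ge n^{-2}$. Since $A\subset[-1,1]^{nd}$, the integral of $\sqrt{H_A}$ over $[0,2\lambda n^{-2}]$ is at most $1$. Hence $\ce(A)\le1+2\lambda\,\ce(\cm)$, and Theorem~\ref{thm-main} applies.

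\subsection{A local packing}

Write $H=H_\cm$ and
\[
V=1\vee\sup_{r\ge1/n}\min\big\{H(r),\,r\sqrt{H(r)}\big\}.
\]
The set $\cm$ has dimension at most $\lambda n$ and diameter at most $C\sqrt n$. Thus $\int_0^{1/n}\sqrt H\le1$ and $V\le n^2$. The definition of $V$ implies that $H(\sqrt V)\le V$, and that $\sqrt{H(s)}\le V/s$ for $1/n\le s\le\sqrt V$. Together with the monotonicity of $H$, this gives
\begin{equation}\label{eq-V}
V\le1+\ce(\cm)\le CV\log n .
\end{equation}

Suppose the means are drawn independently from a member $G$ of $\cg$. Then $\rl_G$ is the Bayes estimator even when the other means are revealed, so
\begin{equation}\label{eq-bayeslower}
\cR^\circ\ge\E\Big[L(\rl_G(X))-\inf_{G'\in\cg}L(\rl_{G'}(X))\Big]\ge0 .
\end{equation}
This settles the case $V=1$. Otherwise fix $r\ge1/n$ with $\min\{H(r),r\sqrt{H(r)}\}\ge V/2$.

Cover $\cm$ by balls of successively halved radii, centred at maximal separated sets, from its diameter down to $r/2$. There are $O(\log n)$ steps. So for some $s\ge r/2$ there are $G^0,G^1,\dots,G^p\in\cg$, with $\log p\ge cH(r)/\log n$, such that $\mom(G^1),\dots,\mom(G^p)$ are $s$-separated and within $2s$ of $\mom(G^0)$. For $0<\tau\le r/4$, define
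\[
\bar G=\tfrac12(G^\circ+G^0),\qquad\bar G^j=\bar G+\frac\tau s\,(G^j-G^0).
\]
These belong to $\cg$ by convexity. The vectors $\Delta^j=\mom(\bar G^j)-\mom(\bar G)$, $1\le j\le p$, are $\tau$-separated and have norm at most $2\tau$.

\subsection{The lower bound}

Draw $\theta_i\sim\bar G_i$ independently. Put $z_i=\Sigma_i^{-1/2}X_i$, $F_i=F_{\bar G,i}$ and $\xi_i=\theta_i-\rl_{\bar G,i}(X_i)$. Define independent random vectors $\zeta_i$ by
\[
\langle\zeta_i,\Delta\rangle=\one\{z_i\in\mathbb B\}\,\big\langle\xi_i,\Sigma_i^{1/2}\nabla(P_{i,\Delta}/F_i)(z_i)\big\rangle .
\]
They are centred, and $\|\zeta_i\|\le\lambda$. The integrand in \eqref{eq-bayeslower} is nonnegative, and it is at least $\max_j\sum_i\{2\langle\xi_i,v^j_i\rangle-\|v_i^j\|^2\}$ with $v^j=\rl_{\bar G^j}(X)-\rl_{\bar G}(X)$. All the $z_i$ lie in $\mathbb B$ with probability at least $1-n^{-3}$. Hence \eqref{eq-lip} and \eqref{eq-linearize} give
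\begin{equation}\label{eq-zeta}
\cR^\circ\ge2\,\E\max_{j\le p}\sum_i\langle\zeta_i,\Delta_i^j\rangle-\lambda\tau^2-1 .
\end{equation}

We claim that $\Gamma_i=\mathrm{Cov}(\zeta_i)\succeq\lambda^{-1}I$. When $z_i\in\mathbb B$, the posterior of $\theta_i$ dominates the measure $\lambda^{-1}G_i^\circ$, so its covariance is at least $\lambda^{-1}I_d$. The law of $z_i$ is $F_i\,d\gamma$. A standard Gaussian conditioned on a convex set satisfies the Poincar\'e inequality with constant one \citep{bl}. With $P=P_{i,\Delta}$, these facts give
\[
\E\langle\zeta_i,\Delta\rangle^2\ge\lambda^{-1}\int_{\mathbb B}\|\nabla(P/F_i)\|^2\,d\gamma\ge\lambda^{-1}\min_{y\in\R}\int_{\mathbb B}(P-yF_i)^2\,d\gamma .
\]
Now $\int P\,d\gamma=0$, $\int F_i\,d\gamma=1$ and $\|F_i\|_{L^4(\gamma)}\le C$. So the integral of $(P-yF_i)^2$ over all of $\R^d$ is at least $c(\|P\|_{L^2(\gamma)}^2+y^2)$. By Cauchy--Schwarz and hypercontractivity, its integral over $\mathbb B^c$ is at most $C3^{k_n}\gamma(\mathbb B^c)^{1/2}(\|P\|_{L^2(\gamma)}^2+y^2)$, which is of smaller order. This proves the claim.

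Couple $\zeta_i$ with a vector $\eps_i$ of independent signs, using the density $1+a\langle\eps_i,\Gamma_i^{-1}\zeta_i\rangle$ relative to the product of their laws. This density is nonnegative for some $a=n^{-o(1)}$. It preserves both marginals and gives $\E[\zeta_i\mid\eps_i]=a\eps_i$. By Jensen's inequality,
\[
\E\max_j\sum_i\langle\zeta_i,\Delta_i^j\rangle\ge a\,\E\max_j\langle\eps,\Delta^j\rangle\ge\lambda^{-1}\tau\sqrt{\log p}.
\]
The last step uses Sudakov's inequality, and the fact that Gaussian averages in $\R^{N'}$ exceed Rademacher averages by a factor of at most $C\sqrt{\log(2N')}$ \citep[Chapters~3 and~4]{lt}.

Thus \eqref{eq-zeta} yields $1+\cR^\circ\ge\lambda^{-1}\tau\sqrt{H(r)}-\lambda\tau^2$. Fix this $\lambda$ and take $\tau=\min\{r,\sqrt{H(r)}\}/(4\lambda^2)$. Then $1+\cR^\circ\ge V/(16\lambda^3)$, and \eqref{eq-V} completes the proof. \qed

\section{Proofs of Results in Section~\ref{sec-app}}\label{app-app}

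\subsection{Proof of Corollary~\ref{cor-np}}

For (a), fix $x\in\mathcal X_\theta$, one of the $\mathsf N$ groups, and a unit $i'$ in it. Apply the map $y\mapsto\Sigma_{i'}^{-1/2}(y-\theta_{i'})$. The rules \eqref{eq-tweedie} are equivariant under this map, and it does not decrease distances. Within the group we now have $I_d/2\preceq\Sigma_i\preceq2I_d$ and $\|x_i\|\le C_d\sqrt{\log n}$.

Let $\eta=c_dn^{-10}$. Outside a ball of radius $C_d'\sqrt{\log n}$, the functions $\vartheta\mapsto\varphi_{\Sigma_i}(x_i-\vartheta)$ and their gradients are smaller than $\eta$. Inside it, Taylor expansion of the exponential approximates them within $\eta$ by polynomials of degree $O_d(\log n)$. By Carath\'eodory's theorem, the restriction of $G$ to the ball shares its moments up to this degree with a measure that has $O_d((\log n)^d)$ atoms. Round these atoms and their weights to precision $n^{-C_d}$. This gives $\exp(C_d(\log n)^{d+1})$ vectors, one of which approximates all the values $f_{G,\Sigma_i}(x_i)$ and $\nabla f_{G,\Sigma_i}(x_i)$ in the group within $C_d\eta$.

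Such an error changes \eqref{eq-tweedie} by at most $C_dn^8\eta$. Taking the product over the groups gives $H_A(N^{-1/2})\le C_d\mathsf N(\log n)^{d+1}$ for $A=\{\rl(x):\rl\in\cd_{\rm np}\}$. Now apply \eqref{eq-Efacts} and Theorem~\ref{thm-main}.

For the upper bound in (b), rescale the units with $2^{-j-1}<\sigma_i^2\le2^{-j}$ by $2^{j/2}$. They have $\mathsf N\le C_d\min(n,2^{jd/2})$, and returning to the original scale multiplies their regret by $2^{-j}$. The total regret is at most the sum of these regrets, and
\[
\sum_{j\ge0}2^{-j}\min(n,2^{jd/2})\le C_d\,n^{(1-2/d)_+}\log n .
\]

For the lower bound, place $n$ points $y_i$ in the ball of radius $1/2$ with separation $s=c_dn^{-1/d}$. Let $\sigma_i=\sigma=s/\log n$, and draw $\theta_i=y_i\pm\sigma e_1$ with independent signs. Every estimator has Bayes risk at least $cn\sigma^2$. With probability $1-O(1/n)$ we have $\|X_i-\theta_i\|^2\le5\sigma^2\log n$ for all $i$. On this event, take $G=n^{-1}\sum_i\delta_{\theta_i}$. The floor is inactive and each posterior puts mass $1-O(e^{-c(\log n)^2})$ on the true mean, so the loss is $o(n\sigma^2)$. Off this event, use $\inf_{\cd_{\rm np}}L\le L(X)$, obtained by sending $G$ to infinity. The expected oracle loss is therefore $o(n\sigma^2)$. \qed

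\subsection{Proof of Proposition~\ref{prop-npmle}}

With probability tending to one, the following hold: $\sum_iZ_i^2\le2n$; at least $n/4$ observations of the second half lie in $[3/4,5/4]$; and at least $n/20$ observations of the first half lie in each of $(-\infty,-1]$ and $[1,\infty)$. Work on this event.

Every term of $\sum_i\log(f_{\widehat G,\Sigma_i}(X_i)/\varphi_{\Sigma_i}(0))$ is nonpositive. Comparison with the prior $(\delta_0+\delta_1)/2$ shows that the sum is at least $-2n$. With $p=\widehat G([1/2,3/2])$, we get $\frac n4\log(p+e^{-1/(32s^2)})\ge-2n$. Hence $p\ge e^{-9}$ when $s$ is small.

Put $F(x)=\int e^{\vartheta x-\vartheta^2/2}\,d\widehat G(\vartheta)$. Then $F(0)\le1$ and $F(1)+F(-1)-2F(0)\ge c$, with $c$ independent of $s$. Since $\log F$ is convex, the posterior mean $(\log F)'$ has modulus at least $\log(1+c/2)$ on one of the two half-lines. The loss is therefore at least $c'n$, with $c'$ independent of $s$.

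On the other hand, take $G=(1-s)\delta_0+s\delta_1$. The rule \eqref{eq-tweedie} lies between $x_i$ and the posterior mean. By dominated convergence, its risk per unit tends, as $n\to\infty$, to that of the posterior mean. The latter tends to zero as $s\to0$. \qed

\subsection{Proof of Corollary~\ref{cor-xd}}

The posterior mean is an average of the vectors $\mu_j+V_j(V_j+\Sigma_i)^{-1}(x_i-\mu_j)$, with weights proportional to $\alpha_j\varphi_{V_j+\Sigma_i}(x_i-\mu_j)$. On $\mathcal X_\theta$, these vectors, the logarithms of these densities, and their derivatives in $(\mu_j,V_j)$ are bounded by $Q=(ndkR)^C$.

Rescale the $\alpha_j$ so that the largest is one. Raising all weights below $e^{-Q^2}$ to that level moves $\rl(x)$ by less than $N^{-1/2}/4$. The remaining vectors $\rl(x)$ form a $Q^C$-Lipschitz image of a set of parameters $(\log\alpha_j,\mu_j,V_j)_{j\le k}$. This set has diameter at most $Q^C$ and dimension at most $3kd^2$, or $2kd$ in the discrete case. A volume bound, \eqref{eq-Efacts} and Theorem~\ref{thm-main} give the result. \qed

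\subsection{Proof of Corollary~\ref{cor-dep}}

Both models are convex and contain the constant sequence of uniform priors. By Theorem~\ref{thm-convex} and \eqref{eq-V}, it suffices to compute $V$. There are $n^{o(1)}$ moments per unit, and $H_\cm(r)\le n^{1+o(1)}$ for $r\ge1/n$. We use the classical entropy bounds at scale $\epsilon$: order $1/\epsilon$ for bounded monotone functions in $L^2$ of any probability measure, and order $\epsilon^{-q/\beta}$ for a H\"older ball in the uniform norm \citep[Section~2.7]{vw}.

In (a), each moment sequence is a difference of two bounded monotone sequences, so $H_\cm(r)\le n^{o(1)}\sqrt n/r$. In (b), each is the restriction of a function in a fixed H\"older ball, so $H_\cm(r)\le n^{o(1)}(\sqrt n/r)^{q/\beta}$. Substituting in the definition of $V$ gives the upper bounds.

For the lower bounds, use priors supported on $\{-e_1,e_1\}$. Their first moments can follow any increasing sequence in $[-1,1]$ in (a), and any function in the unit H\"older ball in (b).

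In (a), take a staircase with $\asymp n^{1/3}$ steps and perturb each step by $\pm cn^{-1/3}$. The Varshamov--Gilbert bound gives $H_\cm(cn^{1/6})\ge cn^{1/3}$, so $V\ge cn^{1/3}$. In (b), signed sums of $p^q$ disjoint bumps of height $cp^{-\beta}$ give $H_\cm(c\sqrt n\,p^{-\beta})\ge cp^q$ for integers $1\le p\le cn^{1/q}$. Taking $p\asymp n^{1/(2\beta+q)}$, and also $p\asymp n^{1/q}$ when $2\beta<q$, gives the two exponents. \qed

\end{document}
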